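# Products of Minors and Capelli Identities

Claude

*Autonomous unpublished manuscript*

## § 1. Introduction

In this article we deduce the higher Capelli identities from the classical one. Let $\mathcal{PD}$ be the algebra of differential operators with polynomial coefficients in the variables $x_{ia}$, where $i=1,\dots,N$ and $a=1,\dots,M$. Write $\partial_{ia}=\partial/\partial x_{ia}$. The enveloping algebra $\mathrm U(\mathfrak{gl}_N)$ maps to $\mathcal{PD}$ by
$$
E_{ij}\mapsto L_{ij}=\sum_a x_{ia}\,\partial_{ja}.
$$
Take a Young diagram $\lambda$ with $n$ boxes and at most $N$ rows, and let $\chi_\lambda$ be the corresponding character of $S_n$. To this diagram one attaches the invariant operator
$$
C_\lambda=\frac1{n!}\sum_{\sigma\in S_n}\chi_\lambda(\sigma)\,D_\sigma,\qquad
D_\sigma=\sum_{i_1,\dots,i_n}\ \sum_{a_1,\dots,a_n}x_{i_1a_1}\cdots x_{i_na_n}\,\partial_{i_{\sigma(1)}a_1}\cdots\partial_{i_{\sigma(n)}a_n}.\tag{1.1}
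$$
The problem is to find a central element of $\mathrm U(\mathfrak{gl}_N)$ with the image $C_\lambda$. For a single column it was solved by Capelli [C].

Number the boxes of $\lambda$ by $1,\dots,n$ down the columns, taking the columns from left to right. If $k$ stands in column $s$ and row $t$, put $c_k=s-t$. Let $P_\lambda$ be the sum of the permutations preserving the rows of this tableau, and $Q_\lambda$ the alternating sum of those preserving its columns. Put
$$
F_\lambda=y\,Q_\lambda P_\lambda Q_\lambda=\sum_{\sigma\in S_n}y_\sigma\,\sigma,\qquad\text{so that}\quad y_{\sigma^{-1}}=y_\sigma .\tag{1.2}
$$
By the basic theorem on Young symmetrizers [FH, Theorem 4.3], there is a scalar $y\ne0$ which makes $F_\lambda$ an idempotent, and the left ideal $\mathbb CS_n\cdot F_\lambda$ has the character $\chi_\lambda$. We fix this $y$. The *higher Capelli identity* is
$$
\sum_{\sigma\in S_n}y_\sigma\sum_{i_1,\dots,i_n}\ \prod_{k}^{\rightarrow}\bigl(L_{i_ki_{\sigma(k)}}-c_k\,\delta_{i_ki_{\sigma(k)}}\bigr)=C_\lambda ,\tag{1.3}
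$$
where $k=1,\dots,n$ increases from left to right.

Nazarov [N1] obtained the left hand side of (1.3) from the Yangian $\mathrm Y=\mathrm Y(\mathfrak{gl}_N)$. Its universal $R$-matrix is a series $\mathcal R(z)\in(\mathrm Y\otimes\mathrm Y)[[z^{-1}]]$ with the leading term $1$, such that
$$
\mathcal R(z)\cdot(\mathrm{id}\otimes\tau_z)\Delta'(X)=(\mathrm{id}\otimes\tau_z)\Delta(X)\cdot\mathcal R(z),\qquad X\in\mathrm Y.\tag{1.4}
$$
The notation and the normalization are explained in Section 3. Let $\pi:\mathrm Y\to\mathrm U(\mathfrak{gl}_N)$ be the evaluation homomorphism, and $\psi_\lambda$ the trace of the evaluation representation corresponding to $\lambda$. The main theorem of [N1] states that
$$
e_\lambda(z)=(\psi_\lambda\otimes\pi)\bigl(\mathcal R(z)\bigr)\cdot(z-c_1)\cdots(z-c_n)\tag{1.5}
$$
is a polynomial with central coefficients, and that $e_\lambda(0)$ has the image $C_\lambda$. We give a new proof of this theorem.

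The identity (1.3) is due to Okounkov [O1]. His first proof uses $R$-matrices. The proof in [N1] uses the fusion procedure and an estimate for the order of a pole. Okounkov's second proof [O2] uses the Wick formula and the Jucys–Murphy elements, and Molev [M1] shortened it to an induction on the number of boxes. Versions in which the Jucys–Murphy elements replace the numbers $c_k$ appear in [JLZ, Z]. To reach (1.3), each of [O2, M1, JLZ, Z] relies on the theorem giving the eigenvalues of those elements in the Young basis. In return they cover every standard tableau, while here, as in [N1], only the column tableau occurs.

Our proof of (1.3) needs neither the Young basis nor the Jucys–Murphy elements. We write one classical Capelli identity for each column of $\lambda$ and multiply them together. This works because a minor made of derivatives commutes with the Capelli determinants of the later columns up to a shift by $1$. The whole argument is in Section 2, including a proof of the classical identity. It uses a single commutator and quotes nothing beyond the fact stated after (1.2).

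The closest result known to us is that of Brini and Teolis [BT]. By the method of virtual variables they expand the Capelli–Deruyts bitableaux, and for rectangular shapes they factor them into shifted Capelli determinants; compare Proposition 2.3. For powers of a single determinant, combining the Capelli identity with a shift relation is a familiar device; see [Y] for a recent instance. Our point is that the same device applies to nested minors of different sizes, and that polarization then gives (1.3) for every $\lambda$.

Section 3 serves only to connect (1.3) with (1.5). There we construct $\mathcal R(z)$ directly, without the fusion procedure or Drinfeld's existence theorem [D], both of which are used in [N1]. The theorem is assembled in Section 4.

## § 2. Products of Capelli determinants

Let $V=\mathbb C^N$ have the standard basis $\varepsilon_1,\dots,\varepsilon_N$. For a vector $v=\sum_j v^j\varepsilon_j$ and a scalar $u$ put
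$$
\partial_a(v)=\sum_j v^j\,\partial_{ja},\qquad L_i(v,u)=\sum_a x_{ia}\,\partial_a(v)+u\,v^i .
$$
Both expressions are linear in $v$, and $L_i(\varepsilon_j,u)=L_{ij}+u\,\delta_{ij}$. The only commutator we need is
$$
[\,\partial_b(w),\,L_i(v,u)\,]=w^i\,\partial_b(v).\tag{2.1}
$$

Fix arbitrary vectors $v_1,v_2,\ldots\in V$. For sequences of indices $I=(i_1,\dots,i_r)$ and $A=(a_1,\dots,a_r)$ put
$$
x_{IA}=x_{i_1a_1}\cdots x_{i_ra_r},\qquad \Omega_A=\det\bigl[\partial_{a_q}(v_p)\bigr]_{p,q=1}^r ,
$$
$$
K_I(u)=\sum_{\sigma\in S_r}\operatorname{sgn}\sigma\cdot L_{i_1}(v_{\sigma(1)},u)\,L_{i_2}(v_{\sigma(2)},u+1)\cdots L_{i_r}(v_{\sigma(r)},u+r-1).
$$
The first lemma is the identity of Capelli [C], proved by the usual alternation argument; cf. [U].

**Lemma 2.1.** *We have $K_I(0)=\sum_A x_{IA}\,\Omega_A$, where $A$ runs through $\{1,\dots,M\}^r$.*

*Proof.* By (2.1) the difference
$$
\partial_b(w)\,L_i(v,u)-L_i(v,u-1)\,\partial_b(w)=w^i\,\partial_b(v)+v^i\,\partial_b(w)
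$$
is symmetric in $v$ and $w$. So under the alternating sum a derivative may be moved to the right through a factor $L$, if the parameter of that factor is lowered by $1$. The first factor in $K_I(0)$ is $\sum_{a_1}x_{i_1a_1}\partial_{a_1}(v_{\sigma(1)})$. Move its derivative to the right end. The other factors now have the parameters $0,1,\dots,r-2$, so the step can be repeated. After $r$ steps we get $\sum_A x_{IA}\Omega_A$. $\square$

**Lemma 2.2.** *If $A$ is at least as long as $I$, then $\Omega_A\,K_I(u)=K_I(u+1)\,\Omega_A$.*

*Proof.* Let $r$ be the length of $A$ and let $p\le r$. By (2.1) and the Leibniz rule,
$$
[\,\Omega_A,\,L_i(v_p,u)\,]=\sum_{q=1}^r v_q^i\cdot\bigl(\Omega_A\text{ with }v_q\text{ replaced by }v_p\bigr)=v_p^i\,\Omega_A ,
$$
because for $q\ne p$ the determinant has two equal rows. Thus $\Omega_A L_i(v_p,u)=L_i(v_p,u+1)\,\Omega_A$. Apply this to every factor of $K_I(u)$. $\square$

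**Proposition 2.3.** *Let the sequences $I_1,\dots,I_m$ have lengths $r_1\ge\dots\ge r_m$. Then*
$$
K_{I_1}(0)\,K_{I_2}(-1)\cdots K_{I_m}(1-m)=\sum_{A_1,\dots,A_m}x_{I_1A_1}\cdots x_{I_mA_m}\;\Omega_{A_1}\cdots\Omega_{A_m}.
$$

*Proof.* By the two lemmas the left hand side equals
$$
\sum_{A_1}x_{I_1A_1}\cdot K_{I_2}(0)\cdots K_{I_m}(2-m)\cdot\Omega_{A_1}.
$$
Now use induction on $m$. $\square$

From here on $r_1,\dots,r_m$ are the lengths of the columns of $\lambda$. The group $S_n$ acts on $V^{\otimes n}$ by permuting the factors. Put $V_\lambda=F_\lambda V^{\otimes n}$, and write $v_1\wedge\dots\wedge v_r$ for $\sum_\sigma\operatorname{sgn}\sigma\cdot v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(r)}$. The next observation is classical.

**Lemma 2.4.** *Every element of $V_\lambda$ is a linear combination of the tensors*
$$
(v_1\wedge\dots\wedge v_{r_1})\otimes\dots\otimes(v_1\wedge\dots\wedge v_{r_m}),\qquad v_1,v_2,\ldots\in V.\tag{2.2}
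$$

*Proof.* Symmetric tensors are spanned by the powers $v\otimes\dots\otimes v$. So the image of $P_\lambda$ is spanned by the pure tensors having one vector $v_t$ at all positions of row $t$, for each $t$. The element $Q_\lambda$ takes such a tensor to (2.2). $\square$

**Theorem 2.5.** *Let $w\in V_\lambda$ have the coordinates $w^{j_1\dots j_n}$. Then for any $i_1,\dots,i_n$*
$$
\sum_{j_1,\dots,j_n}w^{j_1\dots j_n}\prod_k^{\rightarrow}\bigl(L_{i_kj_k}-c_k\delta_{i_kj_k}\bigr)
=\sum_{j_1,\dots,j_n}w^{j_1\dots j_n}\sum_{a_1,\dots,a_n}x_{i_1a_1}\cdots x_{i_na_n}\,\partial_{j_1a_1}\cdots\partial_{j_na_n}.
$$

*Proof.* By linearity we may take for $w$ the tensor (2.2). Cut $i_1,\dots,i_n$ into consecutive blocks $I_1,\dots,I_m$ of lengths $r_1,\dots,r_m$. If $k$ stands in column $s$ and row $t$, then $-c_k=(1-s)+(t-1)$. So column $s$ contributes $K_{I_s}(1-s)$ to the left hand side, and the required equality is Proposition 2.3. $\square$

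It remains to take the trace, which we do as in [N1, O2].

**Corollary 2.6.** *The identity (1.3) holds.*

*Proof.* In Theorem 2.5 take
$$
w=F_\lambda(\varepsilon_{i_1}\otimes\dots\otimes\varepsilon_{i_n})=\sum_\sigma y_\sigma\,\varepsilon_{i_{\sigma(1)}}\otimes\dots\otimes\varepsilon_{i_{\sigma(n)}}
$$
and sum over $i_1,\dots,i_n$. We find that the left hand side of (1.3) equals $\sum_\sigma y_\sigma D_\sigma$. Renaming the summation indices in (1.1) shows that $D_\sigma$ depends only on the conjugacy class of $\sigma$. So we may replace $y_\sigma$ by $\frac1{n!}\sum_g y_{g^{-1}\sigma g}$. The last sum is the trace of the map $h\mapsto\sigma^{-1}hF_\lambda$ on $\mathbb CS_n$, which equals $\chi_\lambda(\sigma^{-1})=\chi_\lambda(\sigma)$. $\square$

## § 3. The universal $R$-matrix

We keep the conventions of [N1]. Let $e_{ij}\in\operatorname{End}V$ be the matrix units. Let $P_{kl}$ exchange the tensor factors $k$ and $l$, and put $R_{kl}(u)=1-P_{kl}/u$. The algebra $\mathrm Y$ is generated by the coefficients of the series $T_{ij}(u)=\delta_{ij}+\sum_{r\ge1}T_{ij}^{(r)}u^{-r}$. In terms of $T(u)=\sum e_{ij}\otimes T_{ij}(u)$ its relations are
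$$
R_{12}(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R_{12}(u-v).\tag{3.1}
$$
The homomorphisms in (1.4) and (1.5) are given by
$$
\Delta:T_{ij}(u)\mapsto\sum_hT_{ih}(u)\otimes T_{hj}(u),\qquad\tau_z:T(u)\mapsto T(u-z),\qquad\pi:T(u)\mapsto1-E/u,
$$
where $E=\sum e_{ji}\otimes E_{ij}$, and $\Delta'$ is the opposite comultiplication. We use two standard facts [MNO, § 1]. First, the monomials in the generators which are ordered with respect to a fixed total order span $\mathrm Y$. Second, the Yang–Baxter equation holds:
$$
R_{12}(u_1-u_2)R_{13}(u_1-u_3)R_{23}(u_2-u_3)=R_{23}(u_2-u_3)R_{13}(u_1-u_3)R_{12}(u_1-u_2).
$$

Put $\mathcal A=(\operatorname{End}V)[\zeta]$ and identify $\mathcal A^{\otimes n}$ with $(\operatorname{End}V^{\otimes n})[z_1,\dots,z_n]$. By the Yang–Baxter equation, for each $n\ge0$ there is a homomorphism
$$
\rho_n:\mathrm Y\to\mathcal A^{\otimes n},\qquad T_0(u)\mapsto R_{01}(u-z_1)\cdots R_{0n}(u-z_n),\tag{3.2}
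$$
where $0$ labels an auxiliary copy of $V$. We will describe the image of $\rho=(\rho_n)_{n\ge0}$.

Any sequence $f=(f_n)_{n\ge0}$ with $f_n\in\mathcal A^{\otimes n}$ can be written uniquely as
$$
f_n=\sum_{J\subset\{1,\dots,n\}}f^{(|J|)}_J,\qquad f^{(p)}\in\mathcal A^{\otimes p},\tag{3.3}
$$
where the subscript $J$ places a tensor at the positions from $J$, in increasing order. Indeed, (3.3) determines $f^{(n)}$ recursively. Call the tensors $f^{(p)}$ the *components* of $f$. Let $\theta_k$ be the automorphism of $\mathcal A^{\otimes n}$ which exchanges its factors $k$ and $k+1$, variables included. Denote by $\mathcal B$ the space of the sequences with finitely many non-zero components such that
$$
R_{k,k+1}(z_{k+1}-z_k)\,f_n=\theta_k(f_n)\,R_{k,k+1}(z_{k+1}-z_k),\qquad1\le k<n.\tag{3.4}
$$

**Proposition 3.1.** *The map $\rho$ is a bijection of $\mathrm Y$ onto $\mathcal B$.*

*Proof.* The space $\mathcal B$ is closed under termwise multiplication. The images of the generators satisfy (3.4) by the Yang–Baxter equation. Expanding (3.2), we see that the $p$-th component of $\rho(T_{ij}^{(r+1)})$ vanishes unless $1\le p\le r+1$. It has degree at most $r+1-p$, and for $p=1$ it equals $-e_{ji}\zeta^r$. In particular $\rho(\mathrm Y)\subset\mathcal B$.

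Take a non-zero $f\in\mathcal B$. Let $d$ be the greatest degree of its components, and let $p$ be the greatest index such that $f^{(p)}$ has degree $d$. Call $(d,p)$ the *type* of $f$, and the part of degree $d$ in $f^{(p)}$ its *leading term*. Multiply (3.4) by $z_{k+1}-z_k$ and compare the terms of degree $d+1$. This shows that the part of degree $d$ in each $f_n$ is a symmetric tensor. By (3.3) and induction the same is true for the components. So the leading term is a symmetric tensor of degree $d$ in $\mathcal A^{\otimes p}$.

Now take an ordered monomial $X=T_{i_1j_1}^{(r_1+1)}\cdots T_{i_pj_p}^{(r_p+1)}$ with any $r_1,\dots,r_p\ge0$. Put $d=r_1+\dots+r_p$ and $\xi_q=-e_{j_qi_q}\zeta^{r_q}$. Up to terms of degree less than $d$, the element $\rho_n(X)$ is the ordered product over $q$ of the sums $(\xi_q)_1+\dots+(\xi_q)_n$. Hence $\rho(X)$ has type $(d,p)$ and the leading term
$$
\sum_{\sigma\in S_p}\xi_{\sigma(1)}\otimes\dots\otimes\xi_{\sigma(p)}.
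$$
For fixed $d$ and $p$ these tensors form a basis of the symmetric tensors of degree $d$ in $\mathcal A^{\otimes p}$. Therefore the sequences $\rho(X)$ are linearly independent. They also span $\mathcal B$, by induction on the type in the lexicographical order. Since the ordered monomials span $\mathrm Y$, the proposition follows. $\square$

The injectivity part of this argument is the proof of the Poincaré–Birkhoff–Witt theorem from [N2]. In that paper a universal $R$-matrix is obtained from a pairing with the dual Yangian. Describing the Yangian by its action in all tensor products is also the viewpoint of [MO].

**Theorem 3.2.** *There is a unique series $\mathcal R(z)\in(\mathrm Y\otimes\mathrm Y)[[z^{-1}]]$ such that*
$$
(\rho_n\otimes\mathrm{id})\bigl(\mathcal R(z)\bigr)=T_n(z_n-z)\cdots T_1(z_1-z)\qquad\text{for all }n\ge0.\tag{3.5}
$$
*It has the leading term $1$ and satisfies (1.4).*

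*Proof.* Abbreviate $T_k=T_k(z_k-z)$. The sequence of products $T_n\cdots T_1$ satisfies (3.4) by (3.1). Its $p$-th component $(T_p-1)\cdots(T_1-1)$ is divisible by $z^{-p}$. So the coefficient of this sequence at each power of $z^{-1}$ belongs to $\mathcal B\otimes\mathrm Y$, and the constant term is $1$. Proposition 3.1 now gives the existence and uniqueness of $\mathcal R(z)$, and its leading term.

It suffices to check (1.4) for the generators, and after applying every $\rho_n\otimes\mathrm{id}$. With $T_0=T_0(u-z)$ and $R_{0k}=R_{0k}(u-z_k)$ it then reads
$$
T_n\cdots T_1\cdot T_0\,R_{01}\cdots R_{0n}=R_{01}\cdots R_{0n}\,T_0\cdot T_n\cdots T_1 .
$$
To pass from the right hand side to the left, use the relation $R_{0k}T_0T_k=T_kT_0R_{0k}$ for $k=n,\dots,1$. $\square$

Let us return to the diagram $\lambda$. Denote by $\pi_\lambda$ the action of $\mathrm Y$ on the $\mathfrak{gl}_N$-module $V_\lambda$ through $\pi$. Put $\Pi_k=P_{01}+\dots+P_{0k}$. The next formula goes back to Cherednik [Ch], and the induction in its proof is a known one; cf. [M2, Chapter 6].

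**Proposition 3.3.** *We have $F_\lambda\,R_{0n}(u-c_n)\cdots R_{01}(u-c_1)=F_\lambda\,(1-\Pi_n/u)$.*

*Proof.* The matrices $F_\lambda$ and $P_{0k}$ are symmetric. So it suffices to prove for $k=0,\dots,n$ that
$$
R_{01}(u-c_1)\cdots R_{0k}(u-c_k)\,F_\lambda=(1-\Pi_k/u)\,F_\lambda .\tag{3.6}
$$
We first check that
$$
\Pi_{k-1}P_{0k}\,F_\lambda=c_k\,P_{0k}\,F_\lambda .\tag{3.7}
$$
Let $k$ stand in column $s$ and row $t$. By Lemma 2.4 it is enough to apply $\Pi_{k-1}$ to $\eta=P_{0k}(v\otimes w)$, where $v\in V$ and $w$ is the tensor (2.2). If $l$ stands above $k$, then $P_{0l}P_{0k}=P_{0k}P_{lk}$ and $P_{lk}w=-w$. So these $t-1$ values of $l$ contribute $-\eta$ each.

Now take one of the $s-1$ earlier columns, of length $r$. The tensor $\eta$ is a sum of terms having $v_1\wedge\dots\wedge v_r$ in that column and some $v_p$ with $p\le r$ at position $0$. The sum of $P_{0l}$ over that column takes $v_p\otimes(v_1\wedge\dots\wedge v_r)$ to
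$$
\sum_{q=1}^r v_q\otimes\bigl(v_1\wedge\dots\wedge v_r\text{ with }v_q\text{ replaced by }v_p\bigr)=v_p\otimes(v_1\wedge\dots\wedge v_r).
$$
So each earlier column contributes $\eta$, and (3.7) follows.

The equality (3.6) is trivial for $k=0$. Suppose it holds for $k-1$, and write it as $ZF_\lambda=0$. Since $Z$ does not act on the factor $k$, and $F_\lambda$ does not act on the factor $0$,
$$
ZP_{0k}F_\lambda=\sum_{i,j}(e_{ji})_k\,ZF_\lambda\,(e_{ij})_0=0.
$$
Hence the left hand side of (3.6) equals $(1-\Pi_{k-1}/u)\bigl(1-P_{0k}/(u-c_k)\bigr)F_\lambda$. By (3.7) this is $(1-\Pi_k/u)F_\lambda$. $\square$

The relation (3.7) is a form of the Jucys–Murphy eigenvalue formula for the column tableau. It played no part in the proof of (1.3).

Identify $\operatorname{End}V_\lambda$ with $F_\lambda(\operatorname{End}V^{\otimes n})F_\lambda$.

**Corollary 3.4.** *We have $(\pi_\lambda\otimes\mathrm{id})\bigl(\mathcal R(z)\bigr)=F_\lambda\,T_1(c_1-z)\cdots T_n(c_n-z)$.*

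*Proof.* In $\rho_n$ put $z_k=c_{n+1-k}$ and reverse the order of the tensor factors. The resulting representation $\rho'$ on $V^{\otimes n}$ takes $T_0(u)$ to $R_{0n}(u-c_n)\cdots R_{01}(u-c_1)$. By (3.5),
$$
(\rho'\otimes\mathrm{id})\bigl(\mathcal R(z)\bigr)=T_1(c_1-z)\cdots T_n(c_n-z).
$$
The action on $V^{\otimes n}$ through $\pi$ takes $T_0(u)$ to $1-\Pi_n/u$, which commutes with $F_\lambda$. So by Proposition 3.3 the map $F_\lambda:V^{\otimes n}\to V_\lambda$ intertwines $\rho'$ with $\pi_\lambda$. That is, $\pi_\lambda(X)=F_\lambda\,\rho'(X)$ for all $X\in\mathrm Y$. $\square$

The formula of Corollary 3.4 is exactly the normalization imposed on $\mathcal R(z)$ in [N1, Theorem 3.6]. The next section uses no other property of the series, so it applies to any choice of $\mathcal R(z)$ allowed there.

## § 4. Higher Capelli identities

We can now prove the main theorem of [N1], which is Theorem 5.3 there together with Proposition 5.2.

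**Theorem 4.1.** *The series $e_\lambda(z)$ is a polynomial in $z$ with coefficients in the centre of $\mathrm U(\mathfrak{gl}_N)$. For every $M$ the image of $e_\lambda(0)$ in $\mathcal{PD}$ is $C_\lambda$.*

*Proof.* The homomorphism $\pi$ takes $T(c_k-z)$ to $1+E/(z-c_k)$. So by Corollary 3.4
$$
(\pi_\lambda\otimes\pi)\bigl(\mathcal R(z)\bigr)\cdot(z-c_1)\cdots(z-c_n)=F_\lambda\,(E_1+z-c_1)\cdots(E_n+z-c_n).\tag{4.1}
$$
Taking the trace over $V^{\otimes n}$, we get the polynomial
$$
e_\lambda(z)=\sum_{\sigma\in S_n}y_\sigma\sum_{i_1,\dots,i_n}\ \prod_k^{\rightarrow}\bigl(E_{i_ki_{\sigma(k)}}+(z-c_k)\,\delta_{i_ki_{\sigma(k)}}\bigr).
$$
For any $X\in\mathfrak{gl}_N$ each factor on the right hand side of (4.1) commutes with $(X_1+\dots+X_n)\otimes1+1\otimes X$. The commutator with the first summand has zero trace, so $[X,e_\lambda(z)]=0$. Finally, the image of $e_\lambda(0)$ is the left hand side of (1.3), which equals $C_\lambda$ by Corollary 2.6. $\square$

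The identity before taking the trace [N1, Proposition 5.5] has been proved as well. Taking for $w$ in Theorem 2.5 the rows of the symmetric matrix $F_\lambda$, we find that the value of (4.1) at $z=0$ has the image
$$
F_\lambda\cdot\sum e_{j_1i_1}\otimes\dots\otimes e_{j_ni_n}\otimes x_{i_1a_1}\cdots x_{i_na_n}\,\partial_{j_1a_1}\cdots\partial_{j_na_n},
$$
where the sum is over all the indices. This operator annihilates the polynomials of degree less than $n$. That vanishing is the purpose of the pole estimate in [N1]; here it is a consequence of the identity.
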